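# Static and dynamic length scales near an amorphous wall in a solvable model of the mode-coupling crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far an amorphous wall affects the structure and the relaxation of a lattice glass-former whose mode-coupling transition is rounded by a slow relaxation channel. From the large-$N$ equations of the model we prove a formula for the $\alpha$-relaxation time as a function of the distance from the wall, valid up to constant factors above, at and below $T_c$. On cooling, the static length increases monotonically, whereas the dynamic length passes through a maximum of height $\tau(T_c)^{1/(4\gamma)}$, where $\gamma$ is the mode-coupling exponent. If the von Schweidler exponent $b$ exceeds $1/2$, the maximum lies at $T_c$ and the length decreases as $(T_c-T)^{-1/4}$ below it. If $b<1/2$, the maximum lies above $T_c$ and the length is already microscopic at $T_c$.

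## 1. Introduction

Three decades of work have established that the slow relaxation of supercooled liquids is correlated in space [1]. Mean field calculations attach to these correlations a length that diverges as $|T-T_c|^{-1/4}$ at the critical temperature of mode-coupling theory [2–4]. Since real liquids have no transition at $T_c$, one has to ask what remains of this divergence.

A wall of particles frozen in their equilibrium positions gives direct access to this question. The relaxation time at distance $z$ from the wall is usually fitted by [5]

$$\ln[\tau(z)/\tau_{\rm bulk}]\approx B\exp(-z/\xi^{\rm dyn}),\tag{1}$$

and the long-time overlap gives a static length $\xi^{\rm stat}$. In simulations of harmonic spheres, Kob, Roldán-Vargas and Berthier found that $\xi^{\rm stat}$ grows steadily on cooling while $\xi^{\rm dyn}$ has a maximum close to $T_c$ [6]. They proposed, as a speculation, that the measured length passes from a mode-coupling length to a static one. A maximum was later seen in colloids [7]. However, a Lennard-Jones mixture shows only a saturation [8], and the bulk four-point length of harmonic spheres was found to be monotonic [9].

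On the theoretical side, inhomogeneous mode-coupling theory describes the linear response to a weak perturbation [3]. Static calculations give the plateau height near a frozen boundary [4,10]. Neither approach removes the transition. The closest results come from stochastic beta-relaxation theory, whose numerical solution shows a non-monotonic bulk correlation length [11]. Laudicina *et al.* have recently confirmed this prediction by simulations in the $\beta$-regime [12], noting that the $\alpha$-regime lies beyond the quantitative scope of that theory. To our knowledge, the $\alpha$-relaxation profile near a wall has not been derived across the crossover, and no analytical law is known for the height or position of its maximum.

In the following we obtain these laws for a microscopic model with an avoided transition. The wall is treated nonlinearly, and all estimates are uniform through the crossover.

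## 2. Model and Details of the Calculations

Each site $\mathbf n$ of the lattice $\mathbb Z^d$ carries a vector $\sigma_{\mathbf n}\in\mathbb R^N$ with $|\sigma_{\mathbf n}|^2=N$. The energy is

$$\mathcal H=-\frac{j_2}{\sqrt{2dN}}\sum_{\langle \mathbf{nm}\rangle}\sigma_{\mathbf n}\cdot W_{\mathbf{nm}}\sigma_{\mathbf m}+\sum_{\mathbf n}\sum_{ijk}\Big[\frac12 (J^{\mathbf n}_{ijk})^2-\frac{j_3}{N}J^{\mathbf n}_{ijk}\sigma_{\mathbf ni}\sigma_{\mathbf nj}\sigma_{\mathbf nk}\Big],\tag{2}$$

where the $W_{\mathbf{nm}}$ are quenched matrices of independent standard Gaussian entries. The spins and the couplings $J$ follow overdamped Langevin dynamics at the same temperature. A free spin relaxes with rate 1 and a coupling with rate $\delta\ll1$. Such slow couplings are a known way to model the activated decay of cages [13,14].

After equilibration we freeze all layers $z\le0$. We denote by $q_z(t)$ the averaged overlap $\sigma_{\mathbf n}(t)\cdot\sigma_{\mathbf n}(0)/N$ in layer $z$, so that $q_0\equiv1$.

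Integrating out $J$ gives a constant, so the spins are distributed as in the two-spin model, which is paramagnetic for $T>T_0=j_2$. For $N\to\infty$ the usual reduction [13–15] gives a single spin driven by a Gaussian noise of covariance $m_z(t)$, with

$$\dot q_z+q_z+\int_0^t m_z(t-t')\dot q_z(t')\,dt'=0,\qquad m_z=v_1\Big(q_z+\frac{\Delta q_z}{2d}\Big)+v_2e^{-\delta t}q_z^2 .\tag{3}$$

Here $q_z(0)=1$, $\Delta q_z=q_{z+1}-2q_z+q_{z-1}$, $v_1=j_2^2/T^2$ and $v_2=3j_3^2/T$. The three-spin term produces a retarded force with kernel $\delta v_2e^{-\delta t}q_z^2$ from the adaptation of $J$, and $-2v_2e^{-\delta t}q_z\dot q_z$ from the response of the spins. Their sum is minus the derivative of the corresponding noise covariance, as detailed balance requires. We take this standard saddle-point reduction for granted. Everything below is proved from Eq. (3).

For $\delta=0$ the bulk equation is the $F_{12}$ model [2]. Given $\lambda\in(1/2,1)$, we choose $j_2,j_3$ such that the couplings at $T_c$ are $v_1^c=(2\lambda-1)/\lambda^2$ and $v_2^c=1/\lambda^2$. The critical plateau is then $f=1-\lambda$, and $T_0<T_c$. The exponents, which obey $0<a<b<1$ and $a<1/2$, are given by

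$$\lambda=\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)},\qquad \gamma=\frac1{2a}+\frac1{2b}.\tag{4}$$

We exclude the borderline case $b=1/2$, i.e. $\lambda=\pi/4$. We set $\epsilon=(T-T_c)/T_c$ and $\epsilon_\pm=\max(\pm\epsilon,0)$.

**General properties.** Write $\langle F\rangle_s=s\int_0^\infty e^{-st}F(t)\,dt$ and $u_z(s)=\langle q_z\rangle_s$. Equation (3) becomes

$$\frac{u_z}{1-u_z}=s+v_1\Big(u_z+\frac{\Delta u_z}{2d}\Big)+v_2\langle e^{-\delta t}q_z^2\rangle_s .\tag{5}$$

For $F(t)=\int e^{-\Omega t}\mu(d\Omega)$ and any function $E$ one has

$$\langle FE\rangle_s=\int\frac{s}{s+\Omega}\,\langle E\rangle_{s+\Omega}\,\mu(d\Omega).\tag{6}$$

If a given kernel $m$ is a positive superposition of decaying exponentials, so is the solution $q$ of the linear equation in (3) [16]. As in Ref. [16], we iterate Eq. (3) starting from $q\equiv1$. On a finite time interval the $n$-th increment is $O(K^n/n!)$ uniformly in $z$. The unique solution therefore has the form $q_z(t)=\int e^{-\Omega t}\rho_z(d\Omega)$ with a probability measure $\rho_z$, and $u_z$ increases with $s$.

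Equation (6) with $F=q_z+q_{z+1}$ and $E=q_z-q_{z+1}$ shows that the iteration preserves $u_z\ge u_{z+1}$. The wall advances one layer per iteration, so $u_z$ decreases to the bulk solution $u_\infty$. We treat $z=\infty$ as an extra layer on which $\Delta=0$.

We fix a level $\bar q\in(0,f)$ and define $\tau(z)$ by $u_z(1/\tau(z))=\bar q$, with $\tau_{\rm bulk}=\tau(\infty)$. Note that

$$(1-e^{-st})\,q_z(t)\le u_z(s)\le st+q_z(t).$$

Hence estimates up to constant factors that hold for every $\bar q$ also apply to the time at which $q_z$ crosses $\bar q$.

The letters $c$ and $K$ denote positive constants that depend only on $d,\lambda,\bar q$ and on constants fixed earlier. We write $A\asymp B$ for $cB\le A\le KB$. In the dynamic estimates, $|\epsilon|$ and $\delta$ are smaller than a fixed constant.

Let $G_z=q_z-f$, $g_z=u_z-f$ and $D=\lambda(2\lambda-1)/(2d)$. Equation (5) is exactly

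$$\frac{\lambda g_z^2}{\lambda-g_z}-\lambda\langle G_z^2\rangle_s-D\Delta g_z=S,\tag{7}$$

$$\lambda^{-3}S=s+(v_1-v_1^c)\Big(u_z+\frac{\Delta u_z}{2d}\Big)+(v_2-v_2^c)\langle q_z^2\rangle_s-v_2\langle(1-e^{-\delta t})q_z^2\rangle_s .$$

The source always satisfies

$$S\ge\lambda^3s-K(\epsilon_++\delta/s).\tag{8}$$

If $u_z(s)\ge f/2$, then $\langle q_z^2\rangle_s\ge f^2/4$, and $q_z(t)\ge f/4$ for $t\le f/(4s)$. In that case

$$c\,\epsilon_--K(\epsilon_++\delta/s)\le S\le s+K\epsilon_--c\,[\epsilon_++\min(1,\delta/s)].\tag{9}$$

Equation (5) also gives $g_z\ge\lambda-1/2>0$ for $s\ge1$.

**Comparison with trial functions.** We compare $g_z$ with continuous functions

$$\tilde g_z(s)=C_z+X(s)-Y_z(s),\qquad X,Y_z\ge0 .$$

We call $\tilde g$ an *upper* trial function if $s^{-a}X$ is nonincreasing and $s^bY_z$ is nondecreasing in $s$. We call it a *lower* one if both monotonicities are reversed. The deviations from pure power laws are measured by

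$$\check X=|X(s)-2^{-a}X(2s)|,\qquad \check Y=|Y(s)-2^bY(2s)|.$$

Suppose that $\tilde g$ lies strictly above $g$ (upper case) or strictly below it (lower case), both at large $s$ and on the boundary layers. The set of layers including $\infty$ is compact. So either this order persists as $s$ decreases, or there is a first contact $(z,s)$. We claim that at a first contact

$$S\ge\mathcal R+\mathcal G\ \ \text{(upper)},\qquad S\le\mathcal R-\mathcal G\ \ \text{(lower)},\tag{10}$$

where $\mathcal G=c_0(X\check X+Y\check Y)$ and

$$\mathcal R=f(C^2+2CX-2CY)-\kappa XY+\frac{\tilde g^3}{\lambda-\tilde g}-D\Delta\tilde g .\tag{11}$$

Here $c_0>0$ and $\kappa>0$ depend only on $\lambda$.

To prove this, freeze the amplitudes at the contact:

$$\Psi(t)=C+X\frac{(st)^{-a}}{\Gamma(1-a)}-Y\frac{(st)^b}{\Gamma(1+b)},\qquad \psi(s')=\langle\Psi\rangle_{s'} .$$

Then $\psi(s)=g_z(s)$. By Eq. (4), the terms $X^2$ and $Y^2$ cancel in $\psi(s)^2-\lambda\langle\Psi^2\rangle_s$. What remains is the first two terms of Eq. (11), with

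$$\kappa=2-\frac{2\lambda\,\Gamma(1+b-a)}{\Gamma(1-a)\Gamma(1+b)}\ge 2f .$$

The last inequality holds because $t^{-a}$ and $t^b$ are negatively correlated.

Now write $t^{-a}$ as a superposition of the functions $e^{-\Omega t}$, and $-t^b$ as one of the functions $e^{-\Omega t}-1$. Apply Eq. (6) with $F=\Psi+G_z$ and $E=\Psi-G_z$. Constants in $F$ drop out because $\langle E\rangle_s=0$, and

$$\langle\Psi^2-G_z^2\rangle_s=\int\frac{s}{s+\Omega}\,(\psi-g_z)(s+\Omega)\,\mu(d\Omega),$$

$$\mu=\rho_z+\Big[X\sin(\pi a)\Big(\frac\Omega s\Big)^{a}+Y\sin(\pi b)\Big(\frac s\Omega\Big)^{b}\Big]\frac{d\Omega}{\pi\Omega}.$$

In the upper case $\psi\ge\tilde g_z\ge g_z$ for $s'\ge s$, and $\psi-g_z\ge(\check X+\check Y)/3$ on $[2s,3s]$. Since $\mu([s,2s])\ge c(X+Y)$, we obtain $\lambda\langle\Psi^2-G_z^2\rangle_s\ge\mathcal G$. Together with $\Delta g\le\Delta\tilde g$ and Eq. (7), this gives Eq. (10). In the lower case all these signs are reversed.

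A trial function that violates Eq. (10) at every possible contact is therefore a bound on $g$.

## 3. Results

We begin with the static overlap $Q_z=q_z(\infty)$. Letting $s\to0$ in Eq. (5) gives

$$\frac{Q_z}{1-Q_z}=v_1\Big(Q_z+\frac{\Delta Q_z}{2d}\Big),\qquad Q_0=1 .$$

The linearized equation is solved by $e^{-z/\xi^{\rm stat}}$, with

$$\cosh(1/\xi^{\rm stat})=1+d\,(T^2/T_0^2-1).\tag{12}$$

Since $v_1<1$, the maximum principle gives $0<Q_z\le e^{-z/\xi^{\rm stat}}$. The nonlinearity is thus a summable perturbation of the linear recursion, and $Q_ze^{z/\xi^{\rm stat}}$ tends to a positive constant. The static length increases strictly on cooling, is analytic at $T_c$, and diverges only at $T_0$.

**The relaxation time profile.** We now turn to the dynamics. Define

$$\delta_*=\delta^{2a/(1+2a)},\qquad \ell=(|\epsilon|+\delta_*)^{-1/4},\qquad \nu=\max(0,\,4-2/b).\tag{13}$$

Our main result is that there is a constant $z_*$ such that, for all $z_*\le z\le\infty$,

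$$\boxed{\ \frac1{\tau(z)}\asymp\epsilon_+^{\gamma}\Big(\frac{\min(z,\ell)}{\ell}\Big)^{4/b}+\delta\,\min(z,\ell)^{\nu}\ }\tag{14}$$

The first term is the mode-coupling channel and the second is the slow channel. The scale $\delta_*$, the bulk times and the special role of $b=1/2$ are familiar from mode-coupling theory with hopping [17]. The dependence on $z$ is new.

The origin of the power $4/b$ can be read off from Eq. (11). In the continuum, $fC^2=DC''$ is solved by $C=\alpha/z^2$ with $\alpha=6D/f$. Then $2fCY=DY''$ is solved by $Y\propto z^4s^{-b}$. The proof turns this observation into bounds, in four steps. We write $\omega=\ell^{-2}$ and note that $\delta\le\omega^{2+1/a}$.

*Step 1: a lower bound in the bulk.* For $b<1/2$ let $h(x)=x^{1/2}$. For $b>1/2$ let $h(x)=x^{b+\theta}/(1+x^\theta)$ with $\theta=\min(1-b,2b-1)$. Put $H_r(s)=r^{-2}h(\delta r^4/s)$. Then $s^bH_r$ decreases with $s$. With $\check H_r$ defined like $\check Y$,

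$$r^{-2}H_r\ge c\,\delta/s\ \ \text{if }\delta r^4\le s,\qquad H_r\check H_r\ge c\,\delta/s\ \ \text{if }\delta r^4\ge s.\tag{15}$$

Moreover $r\partial_r\ln H_r$ lies in $[0,2]$ and is nonincreasing in $r$, so $\partial_r^2H_r\le2H_r/r^2$.

Let $Y_0=B_0s^{-b}+H_\ell$, where $B_0=\omega^{1+b/a}$ if $\epsilon\ge-\delta_*$ and $B_0=0$ otherwise. We show that for $s\le3$

$$g_\infty\ge\begin{cases}c_1\omega-K_1Y_0,&\epsilon<-\delta_*,\\ A_0s^a-K_1Y_0,&\epsilon\ge-\delta_*.\end{cases}\tag{16}$$

In the first case take $C=c_1\omega$, $X=0$ and $Y=K_1Y_0$.

- If $Y\le C$ at a contact, then $\mathcal R\le2fC^2-2fCY$. Equation (9) gives $S\ge c\omega^2-K\delta/s$, and we choose $c_1$ such that $2fC^2<c\omega^2$.
- If $Y>C$, then $\mathcal R\le-fCY$, and Eq. (8) gives $S\ge-K\delta/s$.

Either way, Eq. (10) requires $fCY+c_0Y\check Y\le K\delta/s$. For large $K_1$ this contradicts Eq. (15).

In the second case put $x=\omega^{1/a}/s$ and take

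$$C=0,\qquad X=A_0s^a\Big[1+s^a+\frac1{1+x^a}\Big],\qquad Y=K_1Y_0 .$$

We use this function only for $s\le3$. For small $A_0$ a contact needs $s<1$. On the frequencies $s+\Omega>3$ we have $\psi-g_\infty\le4A_0(s+\Omega)^a$. Since $2a<1$ and $Y\le1$ at a contact, these frequencies add at most $KA_0s$ to the right-hand side of Eq. (10). For small $A_0$ this is less than the term $\lambda^3s$ in Eq. (8).

The cubic term in $\mathcal R$ is at most $KA_0^3s^{3a}$. On the other hand,

$$X\check X\ge cA_0^2\Big[s^{3a}+\frac{\omega^2x^{-a}}{(1+x^a)^2}\Big],\qquad XY\ge A_0K_1\omega^2x^{b-a}.$$

For small $A_0$ the term $s^{3a}$ outweighs the cubic term. A contact therefore requires

$$c\,\omega^2\Big[\frac{x^{-a}}{(1+x^a)^2}+K_1x^{b-a}\Big]+c_0K_1^2H_\ell\check H_\ell\le K(\omega^2+\delta/s).$$

The minimum over $x$ of the bracket diverges as $K_1\to\infty$. If $\delta/s>\omega^2$, Eq. (15) applies as well. The inequality thus fails for large $K_1$, which proves Eq. (16). In particular $g_z\ge-K_1Y_0$ for all $z$ and $s$.

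*Step 2: a lower bound near the wall.* Let $r=z+r_0$ and $L=\eta\ell$, with $r_0$ large and $\eta$ small. Put $\zeta_1=r^{-1/2}$, $\zeta_2=(r/L)^2$ and $\zeta=\zeta_1+\zeta_2$. We take $X=0$ and

$$C=\frac{\alpha}{r^2}(1-\zeta),\qquad Y=K_3H_r+K_4\beta_rY_0,\qquad \beta_r=\Big(\frac rL\Big)^4e^{4\zeta_1-\zeta_2}.$$

The domain extends from the wall to the first layer with $C\le0$. At the wall, and for $s\ge1$, we have $\tilde g\le\alpha/r_0^2<g$. At the other end, Step 1 gives $\tilde g<g$ for large $K_4$.

Inside the domain the cubic term is at most $2C^3$. Taylor expansion gives, for large $r_0$,

$$fC^2-D\Delta C+2C^3=\frac{D\alpha}{r^4}\Big[-12\zeta+6\zeta^2+\frac{35}4\zeta_1+O(r^{-2})\Big]\le-\frac{3D\alpha\zeta}{r^4}\le-\frac{3D\alpha}{L^4},$$

$$(2fC-D\Delta)\beta_r=\frac{D\beta_r}{r^2}\big[\zeta_1+6\zeta_2-4\zeta^2+O(r^{-2})\big]\ge\frac{D\beta_r}{L^2}.$$

Since $\Delta H_r\le3H_r/r^2$, the quantity $(2fC-D\Delta)H_r$ is at least $DH_r/r^2$ for $r\le L/2$. For $r>L/2$ it is at least $-3DH_r/r^2$. There $\beta_r\ge c$ and $Y_0\ge H_r$, so for large $K_4/K_3$ the second part of $Y$ makes up the deficit. Hence $(2fC-D\Delta)Y\ge DK_3H_r/r^2$ everywhere, and by Eq. (15)

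$$\mathcal R-\mathcal G\le-3D\alpha L^{-4}-cK_3\,\delta/s .$$

For small $\eta$ and large $K_3$ this lies below the bound (8), so there is no contact.

We have $(r/\ell)^4H_\ell\le H_r$, and outside the domain we can use Step 1. Thus, writing now $r=\min(z,\ell)$,

$$g_z(s)\ge-K\Big[B_0\Big(\frac r\ell\Big)^4s^{-b}+\Big(\frac{\delta r^\nu}{s}\Big)^{\max(b,1/2)}\Big].\tag{17}$$

*Step 3: an upper bound.* We show that there are constants $\Lambda,w_0,z_2$ with the following property. If $w\le w_0$ and $s_1>0$ satisfy

$$s_1\le w^{1/a},\qquad\epsilon_-\le w^2,\qquad\epsilon_++\delta/s_1\ge\Lambda w^2,\tag{18}$$

then, with $L=w^{-1/2}$ and for all $z\ge z_2$,

$$1/\tau(z)\ge c\,s_1w^{1/b}\min(1,z/L)^{4/b}.\tag{19}$$

Put $x=s_1/s$ and take

$$C=\alpha(z^{-2}+c_2z^{-5/2})+c_3w,\qquad X=A_1s^a[2-\min(s,1)^{1-2a}],\qquad Y=\frac{U}{1+K_2U},$$

$$U=w\beta_zx^b\chi(x),\qquad\chi(x)=1+\frac1{1+x^{b/2}},\qquad\beta_z=e^{-4c_2/\sqrt z}\,\varphi(z/L).$$

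Here $\varphi$ is smooth and nondecreasing, equal to $y^4e^{ky^2}$ for $y\le1$ and constant for $y\ge2$. We require $K_2\ge2/f$, so that Eq. (9) holds at any contact.

There is an absolute constant $z_0$ such that, for $z>z_0$ and $c_2\ge1$,

$$fC^2-D\Delta C\ge3D\alpha c_2z^{-9/2}+fc_3^2w^2 .$$

We fix $c_2$ such that $C\ge2$ for $z\le z_0$. We fix $c_3$ such that $fc_3^2w^2$ exceeds the term $K\epsilon_-$ of Eq. (9) by $w^2$. We fix $A_1$ such that $X\ge2$ for $s\ge1/2$ and $c_0X\check X\ge s$ for $s\le1/2$.

Contacts then have $z>z_0$ and $s<1/2$. The cubic term is at least $-Y^3/\lambda$, so by Eq. (10) a contact requires

$$3D\alpha c_2z^{-9/2}+w^2+c[\epsilon_++\min(1,\delta/s)]+c_0Y\check Y\le(2fC+\kappa X)Y-D\Delta Y+Y^3/\lambda.\tag{20}$$

From the definition of $Y$,

$$\frac{\check Y}{Y}\ge(1-K_2Y)\Big[1-\frac{\chi(x)}{\chi(x/2)}\Big]+(1-2^{-b})K_2Y .$$

For large $K_2$ this gives $c_0Y\check Y\ge(2+1/\lambda)Y^3+cY^2x^{-b/2}$, where the last term is present for $x\ge1$. Since $|\beta_{z\pm1}/\beta_z-1|\le K/z$ and $|\Delta\beta|\le K\beta/z^2$, we also have

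$$D\Delta Y\ge DY\frac{\Delta\beta}{\beta}-\frac{KY^2}{z^2}\ge DY\frac{\Delta\beta}{\beta}-Y^3-Kz^{-6}.$$

For $z\ge z_1$, a large constant, the first term of Eq. (20) outweighs $Kz^{-6}$. A contact there requires

$$w^2+c[\epsilon_++\min(1,\delta/s)]+Y^3+cY^2x^{-b/2}\,\mathbf 1_{x\ge1}\le VY,\qquad V=2fC+\kappa X-D\frac{\Delta\beta}{\beta}.$$

We have $X\le2A_1wx^{-a}$. For $z\le L$ we also have

$$\Delta\beta/\beta\ge12z^{-2}+13c_2z^{-5/2}+18kw-Kz^{-4}.$$

We choose $k$ large and then enlarge $z_1$. Then $V\le Kw(1+x^{-a})$ for all $z\ge z_1$, and $V\le0$ if in addition $z\le L$ and $x\ge1$. Since $Y\le Kwx^b$, it follows that $VY\le Kw^2(x^b+x^{b-a})$. Three ranges of $x$ remain.

- For $x$ below a small constant $x_0$, we have $VY<w^2$.
- For $x$ above a large constant $x_1$, only $z\ge L$ matters, and $V\le Kw$. If $K_2U\le1$, then $Yx^{-b/2}\ge cwx^{b/2}$. Otherwise $Y\ge1/(2K_2)$. So one of the last two terms on the left exceeds $VY$ when $w_0$ is small.
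- For $x_0\le x\le x_1$, Eq. (18) gives $\epsilon_++\min(1,\delta/s)\ge\min(1,x_0\Lambda w^2)$. For large $\Lambda$ and small $w_0$ this term outweighs $VY$.

Finally, for $z_0<z<z_1$ the right-hand side of Eq. (20) is at most $KU_{z_1}$, because $C+X\le2$ at a contact. Contacts are thus excluded as long as $U_{z_1}(s)$ stays below a small constant. We conclude that $g\le\tilde g$ in this range of frequencies.

Since $\beta_z\asymp\min(1,z/L)^4$, for $z\ge z_2$ this range contains the frequency $s_z\asymp s_1(w\beta_z)^{1/b}$ at which $U_z=1$. There $g_z(s_z)\le-c$. Using also that $g_z$ increases with $s$, we obtain

$$g_z(s)\le-c\min(1,wx^b)\qquad\text{for }z\ge L,\ x\ge K.\tag{21}$$

It remains to go from the level $f-c$ down to $\bar q$. Suppose that $u_z(s)\le\bar u$ with $s\le1$, and let $\eta'>0$ be small. Then all layers from $z$ onwards have $q(t)\le\bar u+\eta'$ for $t\ge K'/s$, where $K'$ depends on $\eta'$. At the frequency $\eta's/K'$, Eq. (5) gives

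$$\frac{u_{z+1}}{1-u_{z+1}}\le v_1\bar u+v_2\bar u^2+K\eta' .$$

We now use the identity

$$\frac{\bar u}{1-\bar u}-v_1^c\bar u-v_2^c\bar u^2=\frac{\bar u(\bar u-f)^2}{\lambda^2(1-\bar u)} .$$

It shows that, for small $\eta'$ and $|\epsilon|$, the level drops by a fixed amount whenever $\bar q\le\bar u\le f-c$. A bounded number of repetitions reaches $\bar q$, at the cost of a bounded shift in $z$ and a bounded factor in $s$. After enlarging $z_2$, this proves Eq. (19).

*Step 4: conclusion.* Equation (17) gives $1/\tau(z)\le K[B_0^{1/b}(r/\ell)^{4/b}+\delta r^\nu]$, where $B_0^{1/b}$ is either $0$ or $\omega^{2\gamma}$. If $\epsilon\ge\delta_*$, then $\omega^{2\gamma}\asymp\epsilon^\gamma$. If $|\epsilon|\le\delta_*$, then $\omega^{2\gamma}\asymp\delta\ell^{4-2/b}$, so the mode-coupling term is at most $K\delta r^\nu$, both here and in Eq. (14). This proves one half of Eq. (14).

For the other half, note that any $w\in[\omega,w_0]$ satisfies Eq. (18) with $s_1=\delta/(\Lambda w^2)$. Taking $w=r^{-2}$ for $b>1/2$, and $w=w_0$ for $b<1/2$, gives $1/\tau(z)\ge c\,\delta r^\nu$. If $\epsilon\ge\delta_*$ we may also take $w^2=\epsilon/\Lambda$ and $s_1=w^{1/a}$, which gives the mode-coupling term. This completes the proof of Eq. (14).

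**The approach to the bulk.** Equation (14) does not resolve the region $z\gg\ell$, which matters for fits with Eq. (1). We therefore show that, if $b>1/2$ or $\epsilon_+^\gamma\ge\delta$,

$$0\le\ln[\tau(z)/\tau_{\rm bulk}]\le Ke^{-cz/\ell}\qquad\text{for }z\ge\ell.\tag{22}$$

Here the trial functions are built from the bulk solution, for which we drop the index $\infty$. Define $s_*$ by $\omega s_*^b=\tau_{\rm bulk}^{-b}$ and put $x=s_*/s$. By Eq. (14) we only need frequencies $s\ge c/\tau_{\rm bulk}$, for which $\omega x^b\le K$ and $\delta\le Ks$. Equations (16) and (21), with the choices of Step 4, give

$$g\ge-K\omega x^b,\qquad g\ge c\omega\ \ (s\ge s_0),\qquad g_z\le-c\,\omega x^b\ \ (x\ge K,\ z\ge K\ell),\tag{23}$$

where $s_0$ is a large multiple of $s_*$.

The slope $p(s)=su'(s)=\int s\Omega\,(s+\Omega)^{-2}\rho(d\Omega)$ obeys $|sp'|\le p$. For $s\le s_0$ and a large constant $M$, Eq. (23) gives $g(Ms)-g(s/M)\ge c\omega x^b$. Hence $p\ge c\omega x^b\ge c\omega$ for $s\le s_0$.

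Consider a trial function $\tilde u_z(s)=u(se^{j_z(s)})+C_z$, with $C_z>0$ and with $j_z\ge0$ nonincreasing in $s$. At a first contact from above we freeze $j$ and set $\Psi(t)=q(te^{-j})+C$. Dilating time in the bulk equation only lowers the term $s$ and the effective value of $\delta$. So Eq. (5) and the convexity of $u/(1-u)$ and its derivatives give

$$\frac{v_1}{2d}\Delta\tilde u\ge\Big(\frac{2fg}{\lambda^3}-K|\epsilon|\Big)C+\Big(\frac1{(1-u)^3}-v_2\Big)C^2+v_2I .\tag{24}$$

Here $u$ and $g$ are taken at $se^j$, and $I=\langle e^{-\delta t}(\Psi^2-q_z^2)\rangle_s$ is nonnegative by Eq. (6).

For $s\ge s_0$ take $j=0$ and $C=K_5z^{-2}e^{-\eta_0z/\ell}+\iota$, where $\iota>0$ is eventually sent to zero. There is no contact at $z=1$ or at large $s$. The right-hand side of Eq. (24) is at least $c(\omega+C)C$, while $\Delta C\le K(z^{-2}+\eta_0^2\omega)C$. For small $\eta_0$ and large $K_5$ these are incompatible, as one sees separately for $z\le\ell/\eta_0$ and $z>\ell/\eta_0$. Thus

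$$u_z-u\le K_5z^{-2}e^{-\eta_0z/\ell}\qquad\text{for }s\ge s_0 .$$

For $s\le s_0$ we work on the layers $z\ge z_3$ and take

$$j=K_0E_z\big[2-\min(1,s/2s_0)^b\big],\qquad C=\eta\omega E_z,\qquad E_z=e^{-\eta(z-z_3)/\ell}+\iota .$$

We fix $K_0$ large, then $\eta\le\eta_0$ small, and then $z_3$ as a large multiple of $\ell$. The previous bound gives $u_z<\tilde u_z$ for $s\ge s_0$. On the layer $z_3$ the same inequality holds for $s\ge s_0e^{-K_0}$ because $u_z$ increases with $s$. For smaller $s$ it holds by the first and last bounds in Eq. (23).

At a contact, $j(s)-j(s+\Omega)\ge cE_zx^{-b}\,\Omega/(s+\Omega)$. Since $j$ and $\delta/s$ are bounded, Eq. (6) gives

$$I\ge cE_zx^{-b}\int\frac{s\Omega\,p(s+\Omega)}{(s+\Omega)^2}\rho(d\Omega)=cE_zx^{-b}\iint\frac{s\Omega\Omega'\,\rho(d\Omega)\rho(d\Omega')}{(s+\Omega)(s+\Omega+\Omega')^2}.$$

Symmetrizing and using $(s+\Omega)(s+\Omega')\ge s(s+\Omega+\Omega')$ shows that the double integral is at least $p^2/2$. Hence $I\ge cE_z\omega p$, with $c$ independent of $\eta$.

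On the other hand $\Delta\tilde u\le K\eta^2E_z\omega p$, and the first two terms on the right of Eq. (24) are at least $-K\eta E_z\omega p$. For small $\eta$ there is thus no contact. Evaluating $u_z\le\tilde u_z$ at $s=1/\tau(z)$, where $p\ge c$, proves Eq. (22) for $z\ge z_3$. For $\ell\le z\le z_3$ it follows from Eq. (14).

**Temperature dependence of the length scales.** We define $\xi^{\rm dyn}$ as the largest distance at which $\tau(z)\ge R\,\tau_{\rm bulk}$, for a fixed $R>1$. From now on the constants, and the required smallness of $|\epsilon|$ and $\delta$, may depend on $R$. We keep $\delta$ fixed as $T$ varies, although a variation by a bounded factor changes nothing.

For $b>1/2$, Eq. (14) gives

$$c(\ell/z)^\nu\le\tau(z)/\tau_{\rm bulk}\le K(\ell/z)^{4/b}\qquad\text{for }z_*\le z\le\ell .$$

Together with Eq. (22), this yields for every $R>1$

$$\xi^{\rm dyn}\asymp\Big(\frac{|T-T_c|}{T_c}+\delta^{2a/(1+2a)}\Big)^{-1/4}.\tag{25}$$

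The same bounds show that the centre of mass of the profile $\ln[\tau(z)/\tau_{\rm bulk}]$, $z\ge z_*$, also obeys Eq. (25). For a profile of the form (1), this centre of mass is the fitted length, up to a shift of order one.

The dynamic length therefore has a maximum of height $\asymp\delta^{-a/(2+4a)}$, located at $|\epsilon|\le K\delta_*$. At a fixed distance from $T_c$, on either side, it stays bounded as $\delta\to0$.

For $b<1/2$ we have $\nu=0$, so the slow channel acts at the same rate in all layers $z\ge z_*$. For every sufficiently large $R$, Eq. (14) gives

$$\xi^{\rm dyn}\asymp\epsilon^{-1/4}\ \ \text{if }\epsilon\ge K\delta^{1/\gamma},\qquad\xi^{\rm dyn}\le z_*\ \ \text{if }\epsilon\le\delta^{1/\gamma},\tag{26}$$

and $\xi^{\rm dyn}\le K\delta^{-1/(4\gamma)}$ in between. The maximum now lies strictly above $T_c$, at $\epsilon\asymp\delta^{1/\gamma}$, and is followed by a collapse to a microscopic value.

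In both cases $\delta$ can be eliminated with Eq. (14) at $\epsilon=0$ and $z=\infty$. This gives a relation between measurable quantities,

$$\xi^{\rm dyn}_{\max}\asymp\tau_{\rm bulk}(T_c)^{1/(4\gamma)}.\tag{27}$$

For the hard-sphere value $\gamma\approx2.46$ [2] the exponent is about $0.10$. Four decades in the relaxation time at $T_c$ then change the height by only a factor of about $2.5$. This may be why the maximum is hard to distinguish from a saturation in simulations [8].

These results support the view of Ref. [6] that the maximum reflects a change of relaxation channel: above it the first term of Eq. (14) controls the bulk, and below it the second. They also show that the decrease of $\xi^{\rm dyn}$ does not require a takeover by the static length. For $b>1/2$ and small $\delta$, the dynamic length just below $T_c$ is still much larger than $\xi^{\rm stat}$, and it decreases as the cages become more stable.

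## 4. Summary

For the model (3) we have proved that the dynamic length near an amorphous wall is non-monotonic across the mode-coupling crossover, while the static length increases monotonically. The calculation gives the relaxation time profile, Eq. (14), the position of the maximum, Eqs. (25) and (26), and its height, Eq. (27). The exponents $4/b$ and $4-2/b$ of the profile are fixed by bulk relaxation data and can be tested in simulations.

The results have limits. They concern the large-$N$ equations, in which the transition is avoided through slow couplings and the spatial fluctuations of Refs. [11,12] are absent. The dynamic estimates hold up to constant factors, so they do not exclude smaller secondary extrema. We have not treated the finite size effects of Ref. [6]. Whether particle systems follow the same exponents remains open.

## References

[1] L. Berthier, G. Biroli, J.-P. Bouchaud, L. Cipelletti, and W. van Saarloos (eds.), *Dynamical Heterogeneities in Glasses, Colloids, and Granular Media* (Oxford University Press, 2011).

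[2] W. Götze, *Complex Dynamics of Glass-Forming Liquids* (Oxford University Press, 2008).

[3] G. Biroli, J.-P. Bouchaud, K. Miyazaki, and D. R. Reichman, Phys. Rev. Lett. **97**, 195701 (2006).

[4] S. Franz and A. Montanari, J. Phys. A **40**, F251 (2007).

[5] P. Scheidler, W. Kob, and K. Binder, Europhys. Lett. **59**, 701 (2002); J. Phys. Chem. B **108**, 6673 (2004).

[6] W. Kob, S. Roldán-Vargas, and L. Berthier, arXiv:1203.4423; Nature Phys. **8**, 164 (2012).

[7] K. H. Nagamanasa, S. Gokhale, A. K. Sood, and R. Ganapathy, Nature Phys. **11**, 403 (2015).

[8] G. M. Hocky, L. Berthier, W. Kob, and D. R. Reichman, arXiv:1402.5974.

[9] E. Flenner and G. Szamel, Nature Phys. **8**, 696 (2012).

[10] Y. Tomita and H. Yoshino, arXiv:2508.21639.

[11] T. Rizzo and T. Voigtmann, arXiv:1504.06263.

[12] C. C. L. Laudicina, I. Pihlajamaa, L. M. C. Janssen, T. Voigtmann, and T. Rizzo, arXiv:2608.21219.

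[13] A. E. Allahverdyan, Th. M. Nieuwenhuizen, and D. B. Saakian, arXiv:cond-mat/9907090.

[14] H. Horner, arXiv:cond-mat/0312039, Sec. 3.10.

[15] A. Crisanti, H. Horner, and H.-J. Sommers, Z. Phys. B **92**, 257 (1993).

[16] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).

[17] M. Fuchs, W. Götze, S. Hildebrand, and A. Latz, J. Phys.: Condens. Matter **4**, 7709 (1992).
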